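# Strong chaos in the two-dimensional random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the overlap between the ground state of the two-dimensional Gaussian random field Ising model and the ground state obtained after adding independent fields of relative size $\delta$. For every fixed $\delta$ we prove that the overlap tends to zero at weak disorder, so the mild chaos seen in simulations does not persist. The overlap falls from one to zero at a threshold $\delta_c$. In terms of the ratio $J$ of coupling to field strength, $\delta_c$ is at most of order $J^{-1/2}$, and it is of order $J^{-2/3}$ in an averaged sense. The cause is the increase of the field variance. If this increase is compensated, the ground state is stable uniformly in $J$.

---

A disordered system is called *chaotic* if a very small change of its parameters reorganizes its ground state. This is the expected behavior of spin glasses [1] and directed polymers [2]. For the random field Ising model (RFIM) the question was first studied by Alava and Rieger [3]. They added independent fields of relative size $\delta$ and computed the overlap $q$ of the old and new ground states. In two dimensions they found $1-q\sim\delta$, and their data suggested that $q$ saturates close to one as the disorder becomes weak. The overlap was later measured in three dimensions [4]. Functional renormalization also predicts finite residual correlations for interfaces in random fields [5].

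Rigorous work in two dimensions has concentrated on the influence of the boundary. The ground state is unique [6], and after the quantitative bounds of [7,8] the influence was shown to decay exponentially [9]. Ding and Wirth [10] determined the logarithm of the correlation length up to constant factors. For a related continuum isoperimetric problem, Cheng, Otto and Palmieri [11] obtained the leading constant and superconcentration. We know of no earlier theorem on the overlap at weak disorder. For a linearized domain wall, disorder chaos is stated as an open question in [12].

In this paper we determine when the overlap is near one and when it is near zero. Consider
$$H=-J\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_x h_x\sigma_x$$
on the square lattice, with independent standard Gaussian fields $h_x$. Weak disorder means $J\to\infty$. Let $h'$ be an independent copy of $h$. Let $\sigma,\sigma',\tilde\sigma$ be the infinite-volume ground states for the fields $h$, $h+\delta h'$ and $(h+\delta h')/\sqrt{1+\delta^2}$, and put
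$$q=\mathbb E\,\sigma_0\sigma_0',\qquad \tilde q=\mathbb E\,\sigma_0\tilde\sigma_0 .$$
The additive perturbation, which defines $q$, is the one used in [3].

A scaling argument, not used in the proofs, indicates what to expect. The perturbation changes the energy of a domain of size $L$ by about $\delta L$. This is marginal, which is the reason given in [3] for mild chaos. However, a wall of tension $\Sigma$ gains an energy of order $\Sigma^{-1/3}$ per unit length on every scale by roughening [10]. Its tension is therefore used up at a length $\xi$ with $\log\xi\sim J^{4/3}$. The perturbation raises the variance by $\delta^2$, so it should lower $\log\xi$ by about $\delta^2J^{4/3}$. When this is large, each old domain contains many new ones.

To state the result, let $h(U)=\sum_{x\in U}h_x$ and let $|\partial U|$ count the bonds leaving $U$. Flipping a finite set $U$ in the minus state costs $2\mathcal H(U)$, where $\mathcal H(U)=J|\partial U|-h(U)$. The energy gain per site is
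$$e(J)=\lim_{\Lambda\uparrow\mathbb Z^2}|\Lambda|^{-1}\,\mathbb E\max_{U\subset\Lambda}\big(-\mathcal H(U)\big),$$
which exists by superadditivity. At unit coupling and field strength $\theta$ the gain is $\mathcal E(\theta)=\theta e(1/\theta)$. This function is positive, convex, increasing and 1-Lipschitz, with $\mathcal E(0)=0$. Define $\delta_c(J)$ as the perturbation that doubles the gain:
$$\mathcal E\big(\sqrt{1+\delta_c^2}\,/J\big)=2\,\mathcal E(1/J).$$
Convexity gives $\delta_c\le\sqrt3$. Throughout, $c$ and $C$ are positive absolute constants, $\asymp$ means equality up to such factors, and
$$\omega(x)=[\log\log(20+1/x)]^{-1/2},$$
which tends to zero with $x$.

**Theorem 1.** *Let $J\ge1$ and $0<\delta\le1$.*

*(i) If $\delta\le\delta_c$, then $1-q\le C\omega(\delta/\delta_c)$. If $\delta\ge\delta_c$, then $|q|\le C\omega(\delta_c/\delta)$.*

*(ii) $cJ^{-2}\le\delta_c\le CJ^{-1/2}$. In particular $q\to0$ whenever $\delta^2J\to\infty$.*

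*(iii) For $J\ge2$,*
$$\int_1^J\delta_c(u)^{-2}\,\frac{du}{u}\asymp J^{4/3}.$$

**Theorem 2.** *For all $J>0$ and $0<\delta\le1$, $\;1-\tilde q\le C\omega(\delta)$.*

We make two comments. First, (iii) identifies the exponent $2/3$ on average. It implies $\delta_c(u)\ge\eta u^{-2/3}$ outside a fraction $C\eta^2$ of each interval $[J,2J]$. It also implies $\delta_c(J)\le CJ^{-2/3}$ for arbitrarily large $J$. We do not prove $\delta_c\asymp J^{-2/3}$ for every $J$, and we do not expect $\omega$ to be optimal.

Second, Borell's inequality [13] gives $1-\tilde q\ge(2/\pi)\arctan\delta$. With Theorem 2 this shows that chaos is indeed mild when the variance is held fixed. The simulations of [3] used uniform rather than Gaussian fields, a small $\delta$ and $J$ of order one, so they do not conflict with Theorem 1.

The proofs require the domain size up to a constant factor, not only its logarithm. We place the spins on the unit cells of $\mathbb Z^2$, so that walls are lattice paths, and regard $h$ as constant on cells. Distances are in the supremum norm, $\Lambda_L=[-L,L]^2$, and dyadic means $1,2,4,\dots$. Let $m(R)$ be the probability that the ground states in $\Lambda_R$ with plus and minus boundary conditions differ in a given central cell.

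**Proposition.** *There is a nondecreasing function $\xi(J)\ge1$ such that, for all $J,s>0$,*

*(a) $\mathbb P(\sigma_0\ne\sigma_v)\le C(|v|/\xi)^{1/4}$;*

*(b) $m(R)\le C\omega(\xi/R)$;*

*(c) $\xi(J+s)\ge cs^4\,\xi(J)$;*

*(d) $e(J)\asymp1/\xi$.*

We identify a configuration with its set of plus cells. The energy is submodular:
$$\mathcal H(U\cup V)+\mathcal H(U\cap V)\le\mathcal H(U)+\mathcal H(V).\tag{1}$$
Hence ground states increase with the fields and with the boundary condition. We use two standard Gaussian facts:

- A $\lambda$-Lipschitz function of $h$ deviates from its mean by more than $t\lambda$ with probability at most $2e^{-t^2/2}$.
- Adding a deterministic vector $u$ to $h$ changes a probability $p$ by at most $\|u\|_2$, and the new probability is at most $e^{\|u\|_2^2/2}\sqrt p$.

We also use two results of Ding and Wirth [10]. The first goes back to Leighton and Shor [14]: for $N\ge3$,
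$$\mathbb E\max_A\frac{h(A)}{|\partial A|}\ge c\log^{3/4}N,\tag{2}$$
where $A$ runs over connected subsets of $\{-N,\dots,N\}^2$ containing the origin. By isoperimetry this maximum is 1-Lipschitz. The second is that, for large $J$,
$$m(R)>\tfrac12\quad\text{if }R\le\exp(cJ^{4/3}).\tag{3}$$

We begin by assigning an energy to pieces of walls, using winding numbers as in [10,12]. For an oriented lattice path $\gamma$, let $w_\gamma$ be the winding number of $\gamma$ closed by a straight chord, and put
$$W(\gamma)=J|\gamma|-\int h\,w_\gamma .$$
Write $h(x,y,z)$ for the integral of $h$ against the winding number of the triangle $xyz$. If $\gamma$ is cut at $z_0,\dots,z_k$ into pieces $\gamma_1,\dots,\gamma_k$, then
$$W(\gamma)=\sum_{i=1}^kW(\gamma_i)-\sum_{i=1}^{k-1}h(z_0,z_i,z_{i+1}).\tag{4}$$
The supremum of $|h(x,y,z)|$ over triangles in a square of side $r$ is $r$-Lipschitz. Its mean is at most $Cr$ by Dudley's bound, since moving a vertex by $t$ gives an increment of variance at most $Crt$.

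For dyadic $r$, an *$r$-rectangle* is an $r\times5r$ or $5r\times r$ rectangle with corners in $r\mathbb Z^2$. A *crossing* is a self-avoiding path in it joining the two long sides. Closing both the crossing and its chord by an exterior arc gives two Jordan curves, so $|w_\gamma|\le2$. Hence the minimum $X(R)$ of $W$ over crossings of $R$ is $Cr$-Lipschitz. Its mean $b(r)$ satisfies
$$Jr-Cr^2\le b(r)\le Jr.\tag{5}$$

Let $K$ be a large absolute constant and put $\phi_L(d)=d\sqrt{1+\log_2^+(L/d)}$. **Define $\xi$ as the largest dyadic $L$ such that $b(r)\ge K\phi_L(r)$ for all dyadic $r\le L$.** Set $\xi=1$ if there is no such $L$. Then $\xi$ is nondecreasing in $J$. By (5) it is finite and tends to infinity with $J$. We assume $J\ge J_0$, a large constant, until stated otherwise.

Write $\phi=\phi_\xi$. This function increases, and $\phi(d)/d$ does not. By the maximality of $\xi$ there is a dyadic $\ell\le2\xi$ with
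$$b(\ell)\le2K\phi(\ell).\tag{6}$$

For dyadic $L\le8\xi$, let $G_L$ be the event that both of the following hold:

- $X(R)\ge\frac12K\phi(r)$ for every $r$-rectangle meeting $\Lambda_L$ with $r\le\min(L,\xi)$.
- $|h(x,y,z)|\le\sqrt K\,\phi(d)$ for every lattice triangle in $\Lambda_L$ of diameter at most $d$.

On the dyadic scale $r\le2L$ there are at most $C(L/r)^2$ rectangles and squares to check. Each fails with probability at most $Ce^{-cK}(r/\xi)^3$. For large $K$ we therefore have
$$\mathbb P(G_L^c)\le L/(100\,\xi).\tag{7}$$

Call a path *simple* if it is self-avoiding or a simple loop.

**Lemma 1.** *On $G_L$, every simple path in $\Lambda_L$ of diameter $d$ has $W\ge K\phi(d)/128$.*

*Proof.* Let $r\le d/16$ be dyadic. Cut the path each time it reaches distance $2r$ from the previous cut. Each piece has diameter at most $4r$, so there are $n\ge d/(8r)$ complete pieces. Each complete piece traverses a grid strip of width $r$, and hence contains a crossing of an $r$-rectangle. Thus
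$$\gamma=\beta_0\gamma_1\beta_1\cdots\gamma_n\beta_n,\tag{8}$$
where the $\gamma_i$ are crossings and the $\beta_i$ have diameter at most $8r$.

We use induction on $d$. Suppose $d<16$. A single edge is a crossing, so $J\ge\frac12K\phi(1)$. Cutting $\gamma$ into edges and using (4) gives
$$W\ge|\gamma|\,\phi(1)\,(K/2-16\sqrt K)\ge K\phi(d)/64 .$$
If $d\ge16$, choose $r$ with $16r\le d<32r$. By induction $W(\beta_i)\ge0$. Then (4) and (8) give
$$W\ge n\,\phi(r)\,(K/2-64\sqrt K)\ge K\phi(d)/128 .\qquad\square$$

A closed path decomposes into simple loops and back-and-forth steps, so on $G_L$ every closed path in $\Lambda_L$ has $W\ge0$. The oriented boundary of a set $U$ decomposes into simple loops with $1_U=\sum w_\gamma$ and $\mathcal H(U)=\sum W(\gamma)$. Using both orientations, we obtain on $G_L$
$$J|\partial U|\pm h(U)\ge0\qquad(U\subset\Lambda_L).\tag{9}$$

We next show that the cheap crossings in (6) produce cheap walls of any shape. Put $\psi(r)=\phi(\ell)(r/\ell)^{3/4}$. For $r\le\ell$ we have $r\le\phi(r)\le C\psi(r)$.

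**Lemma 2.** *$b(r)\le C\psi(r)$ for dyadic $r\le\ell/16$. Moreover $J\le C\psi(1)$.*

*Proof.* Let $M\in[2^4,2^{16}]$ be dyadic with $Mr\le2\xi$, and take an $Mr$-rectangle $R\subset\Lambda_{8\xi}$. Apply (8) to its optimal crossing, for which $n\ge M/8$. On $G_{8\xi}$ we have $X(R)\ge0$ and $W(\beta_i)\ge0$, so
$$\min_{R'}X(R')\le 8X(R)/M+2Y .$$
Here $R'$ runs over the boundedly many $r$-rectangles meeting $R$, and $Y$ is the largest absolute triangle field in $R$. Concentration now gives
$$\frac{b(r)}r\le8\,\frac{b(Mr)}{Mr}+C .$$
Write $\ell/r=M_02^{12j}$ with $2^4\le M_0<2^{16}$ and iterate. Since $8^j\le(\ell/r)^{1/4}$, the first claim follows from (6). The second follows from (5), applied with $r=1$ if $\ell\ge16$ and with $r=\ell$ otherwise. $\square$

The next step is a chaining argument of the kind used in Liouville first-passage percolation [15].

**Lemma 3.** *There is an event $G'\subset G_{8\xi}$ of probability at least $0.9$ on which the following holds. If $x,y$ are lattice points with $d=|x-y|\le\ell$ and $x+\Lambda_{4d}\subset\Lambda_{8\xi}$, then some path from $x$ to $y$ in $x+\Lambda_{4d}$ has $W\le C\psi(d)$.*

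*Proof.* Fix a negative power $\alpha$ of 2 with $100\alpha^{3/4}\le0.1$. For dyadic $r\in[1/\alpha,\ell/16]$, divide the long sides of an $r$-rectangle into segments of length $\alpha r$. The variable $X$ is the minimum of boundedly many $Cr$-Lipschitz variables, one for each choice of initial and final segment. By Lemma 2 and concentration, one of them has mean at most $C\psi(r)$. Let $v\in\alpha r\mathbb Z^2$ be the displacement between the lower ends of its two segments. Its Euclidean length lies between $r$ and $\sqrt{26}\,r$.

Translate this configuration by $\alpha r\mathbb Z^2$ and rotate it through right angles. A union bound, with deviations $C\phi(r)\le C\psi(r)$, gives the following with probability at least $0.98$. For every such $r$, every $z\in\alpha r\mathbb Z^2\cap\Lambda_{8\xi}$ and every rotation $v'$ of $v$, there is a path in $z+\Lambda_{5r}$ with $W\le C\psi(r)$ that starts within $\alpha r$ of $z$ and ends within $\alpha r$ of $z+v'$. We call such a path a step. Let $G'$ be the intersection of this event with $G_{8\xi}$.

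We prove $W\le D\psi(d)$ by induction on $d$, for a large constant $D$. For $d\le40/\alpha$ an L-shaped path works, because $J\le C\psi(1)$.

For larger $d$, choose $r$ with $d/40<r\le d/20$, and a point $z_0\in\alpha r\mathbb Z^2$ within $\alpha r$ of $x$. The square lattice $z_0+\mathbb Zv+\mathbb Zv^\perp$ has a point within $4r$ of $y$. It can be reached by at most 100 steps, all inside $x+\Lambda_{3d}$. There remain at most 100 gaps of size at most $\alpha d$, and a last gap of size at most $d/4$. Fill them using the induction hypothesis. The resulting path stays in $x+\Lambda_{4d}$, and by (4),
$$W\le C\psi(d)+D\,(100\alpha^{3/4}+4^{-3/4})\,\psi(d)\le(C+D/2)\,\psi(d).$$
This closes the induction for $D\ge2C$. $\square$

**Lemma 4.** *$\ell\ge c\xi$. Consequently $\psi(r)\asymp\xi^{1/4}r^{3/4}$.*

*Proof.* Suppose $N=\xi/\ell\ge4$, and apply (2) to the fields summed over blocks of side $\ell$. With probability at least $0.9$ there is a union $A\subset\Lambda_{\xi+\ell}$ of blocks, bounded by $n$ block edges, with
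$$h(A)\ge(c\log^{3/4}N-C)\,n\ell .$$
On $G'$, replace each oriented block edge of $\partial A$ by a path from Lemma 3. This gives closed paths in $\Lambda_{8\xi}$ of total energy at most $Cn\phi(\ell)-h(A)$. That energy is nonnegative by Lemma 1. Hence $\log^{3/4}N\le C\sqrt{1+\log N}$, and $N$ is bounded. $\square$

Part (c) follows at once. Take a dyadic $r\asymp\xi(J)$ so small that Lemma 2 applies at coupling $J+s$. Every crossing has length at least $r$, so
$$sr\le b_J(r)+sr\le b_{J+s}(r)\le C\,\xi(J+s)^{1/4}r^{3/4}.$$
Monotonicity of $\xi$ extends (c) to $J<J_0$.

For the other parts we need the cost of forcing a box to be plus:
$$\Gamma(r)=\min_{\Lambda_r\subset P\subset\Lambda_{10r}}\mathcal H(P)-\min_{U\subset\Lambda_{10r}}\mathcal H(U).$$
Let $P$ attain the first minimum. By (1), every configuration $S$ satisfies
$$\mathcal H(S\cup P)-\mathcal H(S)\le\mathcal H(P)-\mathcal H(S\cap P)\le\Gamma(r).\tag{10}$$
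Put $a=\min(\ell,\xi/2)$, so that $a\asymp\xi$.

**Lemma 5.** *$\mathbb E\,\Gamma(r)\le C\xi^{1/4}r^{3/4}$ for dyadic $r\le a$.*

*Proof.* On $G'$, cut the positively oriented boundary of $\Lambda_{6r}$ into 48 segments and replace each by a path from Lemma 3. The resulting closed path $\gamma$ lies in $\Lambda_{10r}$, has $w_\gamma=1$ on $\Lambda_r$, and has $W(\gamma)\le C\psi(r)$. With $U_k=\{w_\gamma\ge k\}$ and $V_k=\{w_\gamma\le-k\}$,
$$W(\gamma)\ge\sum_{k\ge1}\big(J|\partial U_k|-h(U_k)\big)+\sum_{k\ge1}\big(J|\partial V_k|+h(V_k)\big).$$
All terms are nonnegative by (9), so $\mathcal H(U_1)\le C\psi(r)$. Also by (9), the second minimum in $\Gamma(r)$ is zero. Thus $\Gamma(r)\le C\psi(r)$ with probability at least $0.9$. Since $\Gamma(r)$ is $Cr$-Lipschitz, the claim follows. $\square$

*Proof of (a).* Let $r,L$ be dyadic with $\max(2,|v|)\le r\le L/2$ and $L\le a$, and work on $G_{16L}$. We claim that every simple loop $\gamma\subset\Lambda_{16L}$ satisfies
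$$\|w_\gamma-w_\gamma(\cdot+v)\|_1\le Cr(L/r)^{1/4}\,W(\gamma).\tag{11}$$
If its diameter $d$ is at most $r$, the left side is at most $2d^2\le2rW(\gamma)$.

Otherwise refine $\gamma$ in stages $s=16L,8L,\dots,r$. At stage $s$ all current pieces have diameter at most $2s$. Cut each piece of diameter greater than $s$ whenever it reaches distance $s/2$ from the previous cut. This produces $n\ge1$ complete pieces and at most one remainder.

By Lemma 1, each complete piece has energy at least $K\phi(s/2)/128\ge s$. Each of the at most $n$ triangle terms in (4) is at most $4\sqrt K\phi(s/2)$ in absolute value. So one stage multiplies the total energy by at most $(1-512/\sqrt K)^{-1}\le2^{1/4}$. Stage $s$ therefore creates at most $2(32L/s)^{1/4}W(\gamma)/s$ pieces.

Summing over $s$, the loop consists of at most $C(L/r)^{1/4}W(\gamma)/r$ pieces of diameter at most $r$. The function in (11) is bounded by one and vanishes farther than $r$ from the loop. This proves (11).

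Now let $S$ be the ground state and let $P$ be the minimizer in $\Gamma(L)$. The left side of (10) is nonnegative, so $\mathcal H(S\cap P)\le\mathcal H(P)$. By (9), $\mathcal H(P)=\Gamma(L)$. The set $S\cap P$ agrees with $S$ in $\Lambda_L$. Sum (11) over its boundary loops and average over cells in $\Lambda_{L/2}$. With (7) and Lemma 5 this gives
$$\mathbb P(\sigma_0\ne\sigma_v)\le CL/\xi+C(r/L)^{3/4}(\xi/L)^{1/4}.$$
Choose $r\asymp|v|$ and $L\asymp\sqrt{r\xi}$. This is possible when $|v|\le c\xi$, and otherwise (a) is trivial. $\square$

From now on $J>0$ is arbitrary. For $J<J_0$ the length $\xi$ is bounded, (a) is trivial, and we take $a=1$. In all cases $a\asymp\xi$ and $\mathbb E\,\Gamma(a)\le Ca$.

*Proof of (b).* We adapt the argument of [6–8], with $\Gamma(a)/a$ in place of the bare coupling. Let $L\ge16a$ be dyadic, and add a uniform field $t$ inside $\Lambda_L$. Let $F^\pm(t)$ be the minimal energies in $\Lambda_{3L}$ with plus and minus boundary conditions, normalized like $\mathcal H$. Let $D_t$ be the set of cells of $\Lambda_L$ where the two minimizers differ. Then $(F^--F^+)'=|D_t|$ for almost every $t$.

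Cover the boundary of $\Lambda_{2L}$ by $16L/a$ translates of $\Lambda_a$ centered on it. Let $T$ be the sum of their costs $\Gamma$, which does not depend on $t$. By (10), forcing all these boxes to be plus raises each $F^\pm$ by an amount in $[0,T]$. After this, $F^--F^+$ no longer depends on $t$. Hence
$$\int\mathbb E|D_t|\,dt\le2\,\mathbb E T\le CL.\tag{12}$$

Let $x\in\Lambda_L$, $r\le L$ and $0\le t\le A/L$. By monotonicity, the event $x\in D_t$ is implied by disagreement at $x$ for the box $x+\Lambda_{4L}$, and it implies disagreement at $x$ for the box $x+\Lambda_r$. The two bounds on Gaussian shifts give
$$\mathbb P(x\in D_t)\ge m(r)-2Ar/L-e^{2A^2}\sqrt{m(r)-m(4L)} .$$
Inserting this in (12),
$$m(r)\le C/A+2Ar/L+e^{2A^2}\sqrt{m(r)-m(4L)} .$$

Let $k=\log_2(R/a)$ be large, and fix a dyadic ratio $L/r\asymp k$. The range $[a,R]$ contains at least $ck/\log k$ consecutive intervals $[r,4L]$. Since $m$ is nonincreasing, one of them has $m(r)-m(4L)\le C(\log k)/k$. Taking $A^2=\frac1{10}\log k$ gives $m(R)\le m(r)\le C/\sqrt{\log k}$. $\square$

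Let $S_\Lambda$ minimize $\mathcal H$ in a large box $\Lambda$. The next lemma says that states of nearly minimal energy are close to $S_\Lambda$. Its use of a uniform field and monotonicity is in the spirit of [16].

**Lemma 6.** *Let $T_\Lambda\subset\Lambda$ be random sets, with arbitrary dependence on $h$, such that $|\Lambda|^{-1}\mathbb E[\mathcal H(T_\Lambda)-\mathcal H(S_\Lambda)]\to\eta$. Then for every $R$,*
$$\limsup|\Lambda|^{-1}\,\mathbb E|T_\Lambda\triangle S_\Lambda|\le m(R)+C\sqrt{R\eta}.$$

*Proof.* Write $T=T_\Lambda$, and let $S^\pm$ be the minimizers for the fields $h\pm t$. Then $S^-\subset S_\Lambda\subset S^+$. By the minimality of $S^+$ and (1),
$$t\,|T\setminus S^+|\le\mathcal H(T\cup S^+)-\mathcal H(S^+)\le\mathcal H(T)-\mathcal H(T\cap S^+)\le\mathcal H(T)-\mathcal H(S_\Lambda).$$
The same bound holds for $t\,|S^-\setminus T|$. If $x+\Lambda_R\subset\Lambda$, monotonicity and the shift bound give $\mathbb P(x\in S^+\setminus S^-)\le m(R)+CtR$. The upper limit is thus at most $m(R)+CtR+2\eta/t$. Optimizing over $t$ completes the proof. $\square$

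*Proof of (d).* Apply (10) successively to $S_\Lambda$, using translates of $\Lambda_a$ that tile all of $\Lambda$ except a boundary layer. The result is plus outside that layer, so its mean energy is at least $-o(|\Lambda|)$. Hence $e\le\mathbb E\,\Gamma(a)/(4a^2)\le C/\xi$.

Conversely, Lemma 6 with $T_\Lambda=\emptyset$ gives $\frac12\le m(R)+C\sqrt{Re}$. By (b) we may take $R\asymp\xi$ with $m(R)\le\frac14$, so $e\ge c/\xi$. $\square$

This proves the Proposition. We also record that, for large $J$,
$$\log\xi\asymp J^{4/3}.\tag{13}$$
The lower bound follows from (3) and (b). The upper bound follows from (2), (7) and (9).

*Proof of Theorem 1(i).* The state $\sigma'$ is the ground state for a standard Gaussian field at coupling $J'=J/\sqrt{1+\delta^2}$. Write $\xi'=\xi(J')$ and let $m'$ be the corresponding boundary influence. Put $\mathcal R=\mathcal E(1/J')/\mathcal E(1/J)$. By convexity,
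$$\mathcal R-1\le C\delta^2/\delta_c^2\quad(\delta\le\delta_c),\qquad \mathcal R-1\ge c\,\delta^2/\delta_c^2\quad(\delta\ge\delta_c).$$

Suppose $\delta\le\delta_c$. Apply Lemma 6 to the perturbed system, with the unperturbed minimizer as $T_\Lambda$. This set is independent of $h'$, so by (d),
$$\eta=e(J')-\frac{e(J)}{\sqrt{1+\delta^2}}=e(J')\Big(1-\frac1{\mathcal R}\Big)\le\frac{C\delta^2}{\delta_c^2\,\xi'} .$$
The choice $R=\lceil\xi'\delta_c/\delta\rceil$ gives $1-q\le C\omega(\delta/\delta_c)$.

Suppose $\delta\ge\delta_c$, and put $M^3=\xi/\xi'$. By (d), $M^3\asymp\mathcal R\ge c\delta^2/\delta_c^2$. Take $R=\lceil M\xi'\rceil$ and $r=\lceil M^2\xi'\rceil$, and let $\bar\sigma'$ be the average of $\sigma'$ over $\Lambda_r$. Translation invariance and (a) give
$$|q|\le\mathbb E|\bar\sigma'|+CM^{-1/4}.$$
Replace $\sigma'_v$ by the spin at $v$ in the plus ground state of $v+\Lambda_R$. The two differ with probability at most $m'(R)$. The new spins have mean $m'(R)$ and are independent at distances above $2R$. Hence $\mathbb E|\bar\sigma'|\le3m'(R)+CR/r$, and (b) yields
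$$|q|\le C\omega(1/M).\tag{14}$$
This is at most $C\omega(\delta_c/\delta)$. $\square$

*Proof of Theorem 1(ii).* By (c) and (d) there is a constant $s$ with $e(J-s)\ge2e(J)$ for all $J>s$. Thus $\sqrt{1+\delta_c^2}\le J/(J-s)$. Together with $\delta_c\le\sqrt3$, this gives the upper bound.

For the lower bound, let $J\ge\frac12$ be a point where the convex function $e$ is differentiable. Then $-e'(J)$ is the limiting mean of $|\partial S_\Lambda|/|\Lambda|$. Put $n=\lceil J^2\rceil+1$ and divide each cell into $n^2$ small cells. Give these independent standard Gaussian fields whose sum over the old cell $x$ is $nh_x$. The refined model has gain $n^2e(J)$ per old cell, and $S_\Lambda$ has energy $n\mathcal H(S_\Lambda)\le0$ in it.

In each minus cell $x$ adjoining $S_\Lambda$, consider adding the row of $n$ small cells along one common side. This costs at most $2J$ in wall energy. Given $h$, the field in the row is Gaussian with mean $h_x$ and variance $n-1\ge J^2$. Adding the row whenever its field exceeds $2J$ gains at least $cJ$ on average, provided $h_x\ge-J$. Therefore
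$$n^2e(J)\ge cJ\big(-\tfrac14e'(J)-e^{-J^2/2}\big).$$
By (d) and (13), $e^{-J^2/2}\le Ce(J)$. Hence $-e'/e\le CJ^3$, and so $d\log\mathcal E/d\log\theta\le CJ^4$ at $\theta=1/J$. Doubling $\mathcal E$ thus requires $\delta_c^2\ge cJ^{-4}$. $\square$

*Proof of Theorem 1(iii).* Define $\theta^*$ by $\mathcal E(\theta^*)=2\mathcal E(\theta)$. Then $\delta_c(1/\theta)^2\asymp(\theta^*-\theta)/\theta$, so the integral in (iii) is comparable to
$$I=\int_{1/J}^1\frac{d\theta}{\theta^*-\theta}.$$
Put $B=\log[\mathcal E(1)/\mathcal E(1/J)]$. By (d) and (13), $B\asymp J^{4/3}$. Convexity gives $1/(\theta^*-\theta)\ge\mathcal E'(\theta)/\mathcal E(\theta)$, and hence $I\ge B$.

For the upper bound, define $\theta_k$ by $\mathcal E(\theta_k)=2^{k/2}\mathcal E(1/J)$ and put $g_k=\theta_{k+1}-\theta_k$. Convexity gives $g_{k+1}\le\sqrt2\,g_k$. On $[\theta_k,\theta_{k+1}]$ we have $\theta^*\ge\theta_{k+2}$, so this interval contributes at most
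$$\log(1+g_k/g_{k+1})\le1+\log(g_k/g_{k+1}).$$
Let $n$ be the first index with $\theta_n\ge1$. Then $n\le CB+1$ and $g_0\le1$. Also $g_n\ge c$, because $\mathcal E$ is 1-Lipschitz. Summing over $k<n$ gives $I\le CB+C$. $\square$

*Proof of Theorem 2.* We use the semigroup approach to chaos of [17]. Let $\tau(h)\in\{0,1\}^N$, with $N=4R^2$, be the indicator of the minimizer of $\mathcal H$ in $\Lambda_R$. It is the gradient of the convex function $\max_U(-\mathcal H(U))$. For $r$ dividing $R$, let $\Pi$ be the projection that averages over blocks of side $r$.

Let $T_s$ be the Ornstein–Uhlenbeck semigroup and $\chi_s$ the Jacobian of $T_s\tau$. This matrix is symmetric and positive semidefinite. Gaussian integration by parts gives
$$\|\chi_s\|_{\rm op}\le\sqrt{N/(2s)},\qquad \mathbb E\operatorname{tr}(\Pi\chi_s)=\mathbb E\langle\Pi h,T_s\tau\rangle\le N/r .$$
Also $\|\Pi\chi_s\|_{\rm HS}^2\le\|\chi_s\|_{\rm op}\operatorname{tr}(\Pi\chi_s)$. Let $\tilde\tau$ be the minimizer for the normalized perturbed field, and put $u=\frac14\log(1+\delta^2)$. Then
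$$\mathbb E\|\Pi\tau-\Pi\tilde\tau\|_2^2=4\int_0^u\mathbb E\|\Pi\chi_s\|_{\rm HS}^2\,ds\le CN\delta R/r .$$

Take $M=\delta^{-1/4}$, $r=\max(1,\lfloor\xi/M\rfloor)$ and $R\asymp M^2\xi$. Then $\delta R/r\le C\delta^{1/4}$. By (b), $\tau$ differs from the infinite-volume state on a mean fraction at most $C\omega(1/M)+C/M$ of the cells. Together with (a) this gives $\mathbb E\|\tau-\Pi\tau\|_2^2\le CN\omega(1/M)$; for $r=1$ the left side is zero. The same estimates hold for $\tilde\tau$, and the triangle inequality yields $1-\tilde q\le C\omega(\delta)$. $\square$

In summary, the two-dimensional RFIM responds to the two kinds of perturbation in opposite ways at weak disorder. A small rotation of the fields at fixed variance changes the ground state only slightly, uniformly in $J$. Adding the same noise without compensation shrinks the domains by a diverging factor and destroys the overlap.

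The proof of (14) used only the separation of the two domain sizes. With (c), it therefore also shows that ground states in the *same* field at couplings $J$ and $J+s$ have overlap at most $C\omega(1/s)$, uniformly in $J$. A change of temperature alters the wall tension in much the same way. This suggests temperature chaos at weak disorder, contrary to the scaling estimate in [3]. Our proofs are restricted to zero temperature and leave that question open.
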